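\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\overline{\mathbb C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The decomposition theorem]{A short proof of the decomposition theorem for Herman maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Wang proved that a Herman map can be cut along a stable multicurve into finitely many Siegel maps and Thurston maps. These maps, together with the leading eigenvalue of the multicurve, decide whether the Herman map is obstructed and whether it is equivalent to a rational map. We give a short proof of the full theorem. The gluing step rests on one linear equation and on the bound $|G(z)|\le C|z|^d$ at a zero of order $d$. No equipotentials, reversed Gr\"otzsch inequality or quasi-regularity assumption are needed.
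\end{abstract}

\subjclass[2000]{Primary 37F30; Secondary 37F50, 37F10, 37F20}
\keywords{Herman map, decomposition, Thurston obstruction, quasi-conformal surgery}
\maketitle

\section{Introduction}

In the 1980s, Thurston determined which postcritically finite branched coverings of the sphere are equivalent to rational maps \cite{DH}. In the same period, Sullivan's dictionary linked rational maps to Kleinian groups. Haken manifolds are studied by cutting them into simpler pieces and gluing the pieces back, and McMullen asked for a corresponding theory of rational maps (see \cite[Problem 1.1]{W}).

Several such theories now exist. Shishikura \cite{S1} used surgery to pass between Herman rings and Siegel disks, and Pilgrim \cite{P} decomposed postcritically finite coverings. Cui and Tan \cite{CT} used a decomposition to extend Thurston's theorem to hyperbolic maps; see also \cite{ZJ}. Wang \cite{W} treated \emph{Herman maps}, the topological models of rational maps with Herman rings. His theorem reduces their realization problem to the one for maps with Siegel disks, where results such as \cite{Z} apply.

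This paper gives a shorter proof of Wang's theorem. The decomposition is the same, and the realization is still obtained by surgery. The table shows what changes.

\medskip
{\small
\begin{center}
\begin{tabular}{p{0.45\textwidth}p{0.45\textwidth}}
\hline
The proof in \cite{W} & The present proof\\
\hline
a piece and a preimage piece may share a boundary curve off the rings & they never do\\[3pt]
weights chosen by induction and then modified case by case & one equation $w=Mw+\mathbf 1$\\[3pt]
holomorphic models adapted to equipotentials in Fatou components & arbitrary local coordinates, and lifts of one isotopy\\[3pt]
reversed Gr\"otzsch inequality & $|G(z)|\le C|z|^d$\\[3pt]
McMullen's theorem on obstructions \cite{McM} & the ordinary Gr\"otzsch inequality\\
\hline
\end{tabular}
\end{center}}

\section{Definitions and main theorem}

All branched coverings and homeomorphisms preserve orientation. Let $f:\CC\to\CC$ be a branched covering of degree at least two, with critical set $\Omega_f$ and postcritical set $P_f=\overline{\bigcup_{n\ge1}f^n(\Omega_f)}$. The definitions below are those of \cite{W}.

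\begin{defi}[Rotation domain]
A cycle of \emph{rotation disks} (or \emph{annuli}) is a finite family of disks (or annuli) bounded by Jordan curves, which $f$ permutes cyclically by conformal isomorphisms. The return map must be conformally conjugate to an irrational rotation, and every cycle of boundary curves must contain a critical point. Distinct rotation domains have disjoint closures. Their union is denoted by $R_f$.
\end{defi}

\begin{defi}[Herman, Siegel and Thurston maps]
Suppose that every critical orbit is finite or meets $\overline{R_f}$. Then $f$ is a \emph{Herman map} if it has a rotation annulus, a \emph{Siegel map} if it has rotation disks but no rotation annulus, and a \emph{Thurston map} if $R_f=\emptyset$. A \emph{marked set} is a set $P\supset P_f\cup\overline{R_f}$ with $f(P)\subset P$ and $P\setminus\overline{R_f}$ finite.
\end{defi}

\begin{defi}[C-equivalence]
The pair $(f,P)$ is \emph{c-equivalent} to a rational map $R$ if $\phi f=R\psi$ for homeomorphisms $\phi,\psi$ of $\CC$ that are holomorphic on $R_f$ and isotopic rel $P$.
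\end{defi}

\begin{defi}[Multicurve and Thurston obstruction]
A Jordan curve in $\CC\setminus P$ is \emph{essential} if both complementary disks contain at least two points of $P$. Homotopy in $\CC\setminus P$ is denoted by $\sim$. A \emph{multicurve} $\mathcal C$ is a finite family of disjoint, pairwise non-homotopic essential curves. It is \emph{stable} if every essential component of the preimage of a member is homotopic to a member. Its \emph{transition matrix} has $(\gamma,\delta)$ entry $\sum_\alpha1/\deg(f|_\alpha)$, summed over the components $\alpha\sim\gamma$ of $f^{-1}(\delta)$. The spectral radius of this matrix is $\lambda(\mathcal C,f)$, and $\lambda(\emptyset,f)=0$. A \emph{Thurston obstruction} is a stable multicurve with $\lambda(\mathcal C,f)\ge1$. A map without one is \emph{unobstructed}.
\end{defi}

\begin{thm}[Decomposition theorem, {\cite[Theorem 2.7]{W}}]\label{main}
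Every Herman map $(f,P)$ admits a stable multicurve $\Gamma$ and a finite family $(h_\nu,P_\nu)_{\nu\in\Lambda}$ of Siegel maps and Thurston maps, namely those constructed in Section \ref{dec}, with the following properties.

1. (Combination part.) $(f,P)$ is unobstructed if and only if $\lambda(\Gamma,f)<1$ and all $(h_\nu,P_\nu)$, $\nu\in\Lambda$, are unobstructed.

2. (Realization part.) $(f,P)$ is c-equivalent to a rational map if and only if $\lambda(\Gamma,f)<1$ and all $(h_\nu,P_\nu)$, $\nu\in\Lambda$, are c-equivalent to rational maps.
\end{thm}

\noindent\textbf{Strategy of the proof and organization of the paper.}
The decomposition in Section \ref{dec} is due to Wang, who built on \cite{S1,CT}; we reprove what we need of it. The plan for the realization part also comes from \cite{CT,W}. One inserts long annuli along $\Gamma$, embeds the preimage surface conformally in the resulting surface, and straightens. A related thickening construction for hyperbolic maps is given by Luo \cite{L}.

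Three changes make the plan short. First, we remove annular neighborhoods of the cutting curves, as in \cite[Section 6.3]{W}, but make them thinner at each pullback. Off the rotation annuli, this restores the compact containment available in \cite{CT}. Second, Wang's division of each weight between the two sides of a curve is obtained from a matrix that acts on sides (Lemma \ref{weights}). Third, the weights leave a margin that grows linearly with a parameter. Errors of bounded size are then harmless, so the local coordinates need not respect the dynamics.

Section \ref{comb} proves the combination part. Sections \ref{nec} and \ref{suf} prove the two directions of the realization part, and Section \ref{corsec} records a corollary. The case $\Gamma=\emptyset$ is included throughout.

\medskip
\noindent\textbf{Notations and terminologies.}

1. We write $\theta\simeq\id$ rel $Q$ if the homeomorphism $\theta$ is isotopic to the identity rel $Q$.

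2. We use the above definitions also for a \emph{system} $(g,Q)$. This is a self-map $g$ of a finite disjoint union $X$ of spheres, which is a branched covering of degree at least one on each sphere, together with a marked set $Q$.

3. If $J$ is a complex structure on the target of a branched covering $g$, then $g^*J$ is the unique complex structure on the source that makes $g$ holomorphic. Complex structures are atlases on topological surfaces, and need not be quasi-conformally related to one another.

4. A \emph{realization} of $(g,Q)$ is a pair $(J,\theta)$ such that $J$ is a complex structure on $X$ equal to the given one on $R_g$, $\theta\simeq\id$ rel $Q$, and $g\theta^{-1}$ is $J$-holomorphic. The last condition says that $\theta:(X,g^*J)\to(X,J)$ is conformal. On a single sphere, a realization exists exactly when the map is c-equivalent to a rational map: let $\phi$ uniformize $J$, and let $\psi=\phi\theta$.

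\medskip
We use the following standard facts; see \cite{FM} for the surface topology and \cite{BF} for the interpolation.

\begin{itemize}
\item[(F1)] If $Q$ contains the critical values of a branched covering $g$ and $\theta\simeq\id$ rel $Q$, then $g\theta'=\theta g$ for some $\theta'\simeq\id$ rel $g^{-1}(Q)$. Homotopies of curves avoiding $Q$ lift as well. In a system, inessential curves have only inessential preimages.
\item[(F2)] A homeomorphism of a closed disk that fixes the boundary pointwise, and possibly a given interior point, is isotopic to the identity rel these points.
\item[(F3)] Disjoint homotopic essential curves bound an annulus without marked points. If two essential curves avoid a multicurve, and are homotopic to each other but to none of its members, then there is a homotopy between them avoiding the multicurve.
\item[(F4)] Cap some boundary curves of a compact marked surface with once-marked disks. The kernel of the induced map of mapping class groups is generated by the Dehn twists about these curves \cite[Proposition 3.19]{FM}.
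\item[(F5)] Suppose that a covering map between closed annuli with analytic boundaries is an analytic local diffeomorphism on the boundary. Then it becomes quasi-regular after precomposition with a homeomorphism $\simeq\id$ rel the boundary.
\end{itemize}

Precomposing a system with a homeomorphism $\simeq\id$ rel $Q$ affects neither its transition matrices nor its realizability. By (F1), its iterates change by precompositions of the same kind.

\section{Decompositions of Herman maps}\label{dec}

In this section we associate to a Herman map $(f,P)$ a multicurve $\Gamma$ and a system $(H,\wh P)$. The maps $h_\nu$ will be the first return maps of $H$.

\subsection{Decomposition along a stable multicurve}

Let $\mathcal A$ be the union of the rotation annuli. In each annulus choose a circle of the linearizing coordinate, so that $f$ permutes these circles and they avoid the finite set $\mathcal A\cap f(\Omega_f\cup(P\setminus\mathcal A))$. Call this family $\Gamma_0$. Thicken its members to open round annuli with union $V_0$, so that $f(V_0)=V_0$ and $\overline{V_0}\subset\mathcal A$ avoids the same finite set.

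Then $P\cap f^{-1}(\overline{V_0})=\overline{V_0}$. By induction, $P\cap f^{-n}(\overline{V_0})=\overline{V_0}$, and $\overline{V_0}$ contains no critical value of $f^n$. So the components of the sets $f^{-n}(\overline{V_0})$, $n\ge0$, form a family of disjoint closed annuli. Each has exactly one iterated preimage of a curve of $\Gamma_0$ as its core. Let $\mathcal L$ be the set of these cores. The \emph{level} of $\alpha\in\mathcal L$ is the least $n$ with $f^n(\alpha)\in\Gamma_0$. The annuli of positive level avoid $P$.

\begin{lem}\label{gamma}
There is a stable multicurve $\Gamma\subset\mathcal L\setminus\Gamma_0$ which represents every essential homotopy class in $\mathcal L\setminus\Gamma_0$ and satisfies $f(\Gamma)\subset\Gamma\cup\Gamma_0$.
\end{lem}

\begin{proof}
There are finitely many such classes, since the curves are disjoint and $\CC\setminus P$ has finite topological type. We choose representatives by induction on the least level $n$ occurring in a class. Let $\alpha$ be a member of level $n$. If $n=1$, choose $\alpha$. If $n>1$, then $f(\alpha)$ is essential, so it is homotopic to a curve $\delta$ already chosen. By (F1), some component of $f^{-1}(\delta)$ is homotopic to $\alpha$, and we choose that component. The result is stable because $\mathcal L\setminus\Gamma_0$ is closed under taking preimages.
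\end{proof}

Fix any such $\Gamma$. Let $W$ be its transition matrix, and put $\Sigma=\Gamma_0\cup\Gamma$. Choose further invariant round neighborhoods $V_n$ of $\Gamma_0$ with $\overline{V_{n+1}}\subset V_n$. We define two families of open annuli, called \emph{tubes}:
\begin{itemize}
\item for $\gamma\in\Sigma$ of level $n$, $N_\gamma$ is the component of $f^{-n}(V_n)$ containing $\gamma$;
\item for $\alpha\in f^{-1}(\Sigma)$, $N'_\alpha$ is the component of $f^{-1}(N_{f(\alpha)})$ containing $\alpha$.
\end{itemize}
Within each family the closures are disjoint, and
\begin{equation}\label{nest}
N_\gamma=N'_\gamma\quad(\gamma\in\Gamma_0),\qquad \overline{N_\gamma}\subset N'_\gamma\quad(\gamma\in\Gamma).
\end{equation}
Put
$$N=\bigcup_{\gamma\in\Sigma}N_\gamma,\quad N'=f^{-1}(N),\quad K=\CC\setminus N,\quad K'=\CC\setminus N'\subset K,$$
and fix $m$ with $f^m(\overline{N'})\subset\mathcal A$.

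The components of $K$ are called \emph{pieces}, and those of $K'$ \emph{subpieces}. The two boundary curves of $N_\gamma$ are the \emph{sides} of $\gamma$; they belong to different pieces. They are \emph{rotation sides} if $\gamma\in\Gamma_0$, and \emph{free sides} if $\gamma\in\Gamma$. The map $f$ sends each subpiece onto a piece, and each of its boundary curves onto a side.

\subsection{Marked disk extension}

We complete each piece $S$ to a Riemann sphere $\wh S$ by attaching an open disk $D_e$, called a \emph{cap}, along each of its sides $e$.

If $e$ is free, $D_e$ is a copy of the component of $\CC\setminus S$ bounded by $e$, with any point chosen as its center. If $e$ lies in a rotation annulus $A$, take a linearizing coordinate $\zeta_e$ on $A$ with $e=\{|\zeta_e|=1\}$ and $S\cap A=\{|\zeta_e|\ge1\}$. Then attach $D_e=\{|\zeta_e|<1\}$, with center $0$. Caps are called free caps or rotation caps accordingly.

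Let $\wh K=\bigsqcup\wh S$. Let $\wh P$ be the union of $P\cap K$, the rotation caps, and the centers of the free caps. Each $\wh S$ contains at least three points of $\wh P$. This is clear if $S$ has a rotation side. Otherwise it holds because the curves of $\Gamma$ are essential and pairwise non-homotopic.

\begin{lem}\label{curves}
A Jordan curve in $K\setminus P$ is essential in $(\wh K,\wh P)$ if and only if it is essential in $(\CC,P)$ and homotopic to no curve of $\Gamma$. Two such curves are homotopic in $\wh K\setminus\wh P$ if and only if they are homotopic in $\CC\setminus P$.
\end{lem}

\begin{proof}
Let $\delta\subset S\setminus P$. If $\delta$ bounds a disk in $\CC$ with at most one point of $P$, this disk contains no curve of $\Sigma$, so it lies in $S$. If $\delta\sim\gamma\in\Gamma$, the annulus between them contains no point of $P$ and no other curve of $\Sigma$. Then $\delta$ bounds a disk in $\wh S$ whose only marked point is the center of a free cap. Conversely, suppose that $\delta$ bounds a disk in $\wh S$ with at most one marked point. This disk either lies in $S$, or contains exactly one free cap and no point of $P$. This proves the first statement. The second follows from (F3), since $\wh K\setminus\wh P$ deformation retracts onto $K\setminus P$.
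\end{proof}

\begin{lem}\label{core}
Each piece $S$ contains a unique subpiece $E_S$ such that every component of $\wh S\setminus E_S$ is a rotation cap or a disk with at most one point of $\wh P$. The closure of each free cap lies in one of these disks.
\end{lem}

\begin{proof}
Let $\beta\subset S$ be a boundary curve of $K'$ other than a rotation side. It is homotopic to a curve of $\mathcal L\setminus\Gamma_0$. By Lemmas \ref{gamma} and \ref{curves}, it bounds an open disk in $\wh S$ with at most one marked point. Since $\wh S$ has at least three marked points, this disk is unique, and any two such disks are nested or disjoint. They avoid the rotation caps, and by \eqref{nest} they cover the closed free caps.

Remove all these disks and the rotation caps from $\wh S$. What remains is a connected surface $E_S\subset S$, bounded by curves of $\partial K'$ and with none in its interior. Hence it is a subpiece or a closed tube $\overline{N'_\alpha}$ with $\alpha\notin\Gamma_0$. In the second case $\wh S$ would have at most two marked points. So $E_S$ is a subpiece. Every other subpiece in $S$ lies in the closure of a removed disk, which gives uniqueness.
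\end{proof}

We call the components of $\wh S\setminus E_S$ the \emph{holes} of $E_S$.

Now let $E$ be any subpiece. Complete it to a topological sphere $\wh E$ by attaching a disk $U_\beta$, with a chosen center, along each boundary curve $\beta$. For $E=E_S$ we take $\wh E=\wh S$, so that the $U_\beta$ are the holes. A rotation cap keeps its center, and a hole with exactly one marked point is centered there. Extend $f|_E$ to a branched covering
$$F_E:\wh E\to\wh{f(E)}$$
which maps $U_\beta$ onto $D_{f(\beta)}$, center to center, and is a covering between the punctured disks. On a rotation cap $D_e$ we use the rotation $\zeta_{f(e)}\circ f\circ\zeta_e^{-1}$. Define
$$H:\wh K\to\wh K,\qquad H|_{\wh S}=F_{E_S}.$$
By covering theory and (F2), $H$ is unique up to precomposition with a homeomorphism $\simeq\id$ rel $\wh P$.

The set $\wh P$ is forward invariant and contains the critical values of $H$. The rotation disks of $f$, and the disks $D_e\cup(S\cap A)$ for the rotation sides $e$, are rotation disks of $H$. Their boundary cycles contain critical points because $H=f$ near them. Outside their closures $\wh P$ is finite. There is no other rotation domain, since its boundary would lie in $\wh P$. Thus $(H,\wh P)$ is a system without rotation annuli.

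\subsection{First return maps}

Choose one sphere $\wh S_\nu$, of period $p_\nu$, in each $H$-cycle of spheres, where $1\le\nu\le n$. Set
$$h_\nu=H^{p_\nu}|_{\wh S_\nu},\qquad P_\nu=\wh P\cap\wh S_\nu,\qquad\Lambda=\{\nu;\ \deg h_\nu\ge2\}.$$
For $\nu\in\Lambda$, the pair $(h_\nu,P_\nu)$ is a Siegel map or a Thurston map.

\begin{rem}
These are the maps of \cite[Section 3]{W}. There the sphere is cut along $\Sigma$ itself. Adding half of each tube to the adjacent cap turns the extensions used there into extensions of the above form.
\end{rem}

\begin{lem}\label{degree}
If $\lambda(\Gamma,f)<1$, then every $h_\nu$ has a rotation disk or a periodic critical point. In particular $\Lambda=\{1,\dots,n\}$.
\end{lem}

\begin{proof}
If $h_\nu$ has no rotation disk, all caps in its cycle of spheres are free. Let $D_e$ be one of them, lying in the hole $U_\beta$. Then $\beta\sim e$, and $H$ sends the center of $D_e$ to that of $D_{f(\beta)}$ with local degree $\deg(f|_\beta)$. Some center is periodic, say of period $q$. If $H^q$ has local degree $d$ there, then $W^q$ has a diagonal entry at least $1/d$. Hence $d>1$.
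\end{proof}

\begin{lem}\label{return}
The system $H$ is unobstructed if and only if $h_1,\dots,h_n$ are unobstructed. It is realizable if and only if they are realizable.
\end{lem}

\begin{proof}
Let $\ell(S)\ge0$ be the first time at which $\wh S$ is mapped to one of the $\wh S_\nu$. Given a multicurve, or a complex structure, on each $\wh S_\nu$, we spread it over $\wh K$ by pulling it back to $\wh S$ under $H^{\ell(S)}$. For multicurves we keep one curve from each essential class. Pulling the result back once more by $H$ changes nothing where $\ell(S)>0$, and on $\wh S_\nu$ it amounts to pulling back by $h_\nu$.

Thus realizations $(J_\nu,\theta_\nu)$ of the $h_\nu$ spread to a realization of $H$, with $\theta=\theta_\nu$ on $\wh S_\nu$ and $\theta=\id$ elsewhere. Conversely, if $H\theta^{-1}$ is holomorphic, its return maps realize the $h_\nu$ by (F1).

Likewise, $h_\nu$-stable multicurves spread to an $H$-stable one, and every $H$-stable multicurve $\mathcal D$ restricts to an $h_\nu$-stable multicurve on $\wh S_\nu$. Let $T$ and $T_\nu$ be the transition matrices of $\mathcal D$ and of these restrictions. Divide $T^j$ into blocks according to the spheres. Then $T_\nu^i$ is a block of $T^{ip_\nu}$. For large $j$, every nonzero block of $T^j$ has the form $B_1T_\nu^iB_2$, with $B_1,B_2$ from a fixed finite list and $j-ip_\nu$ bounded. So $T^j\to0$ if and only if $T_\nu^i\to0$ for all $\nu$. This proves the statement on obstructions.
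\end{proof}

By Lemmas \ref{degree} and \ref{return}, it suffices to prove Theorem \ref{main} with the family $(h_\nu)_{\nu\in\Lambda}$ replaced by the single system $H$. This is done in Theorems \ref{T1}, \ref{T2} and \ref{T3}.

\section{Combination part: decompositions of stable multicurves}\label{comb}

\begin{thm}\label{T1}
$(f,P)$ is unobstructed if and only if $\lambda(\Gamma,f)<1$ and $(H,\wh P)$ is unobstructed.
\end{thm}

\begin{proof}
Every multicurve of $(\wh K,\wh P)$ can be isotoped into $K$. By Lemma \ref{curves}, a family $\mathcal D$ of curves in $K\setminus P$ is a multicurve of $(\wh K,\wh P)$ exactly when $\Gamma\sqcup\mathcal D$ is a multicurve of $(\CC,P)$.

For $\delta\in\mathcal D$, the components of $H^{-1}(\delta)$ are the components of $f^{-1}(\delta)$ lying in the subpieces $E_S$, with the same degrees. The other components of $f^{-1}(\delta)$ lie in holes, so each is inessential or homotopic to a curve of $\Gamma$. Hence $\Gamma\sqcup\mathcal D$ is $f$-stable if and only if $\mathcal D$ is $H$-stable. In that case the transition matrix is block triangular, and
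$$\lambda(\Gamma\sqcup\mathcal D,f)=\max\{\lambda(\Gamma,f),\lambda(\mathcal D,H)\}.$$

It remains to show that if $f$ has an obstruction $\mathcal C$, then it has one of the form $\Gamma\sqcup\mathcal D$. Let $\mathcal C'$ consist of one component of $f^{-m}(\mathcal C)$ from each essential class. Its curves lie in $K$, because $f^m(N)\subset P$. By (F1), $\mathcal C'$ is stable and is part of $\mathcal C$ up to homotopy. The $m$-th power of the transition matrix of $\mathcal C$ maps $\mathbb R^{\mathcal C}$ into the invariant subspace $\mathbb R^{\mathcal C'}$. Therefore $\lambda(\mathcal C',f)=\lambda(\mathcal C,f)\ge1$. Now take for $\mathcal D$ the curves of $\mathcal C'$ that are homotopic to no curve of $\Gamma$. Then $\Gamma\sqcup\mathcal D$ is stable and contains $\mathcal C'$ up to homotopy, so it is an obstruction.
\end{proof}

\section{Realization part I: necessity}\label{nec}

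\begin{thm}\label{T2}
If $(f,P)$ is realizable, then $\lambda(\Gamma,f)<1$ and $(H,\wh P)$ is realizable.
\end{thm}

Here and in the next section we use Shishikura's surgery principle \cite{S1}.

\begin{lem}\label{surgery}
Let $g$ be a quasi-regular branched self-covering of a finite union of Riemann spheres. Let $B$ be an open set on which $g$ is holomorphic, with $g(B)\subset B$. Suppose that $\overline\partial g=0$ almost everywhere outside $g^{-r}(B)$ for some $r$. Then $g$ is holomorphic for a complex structure that equals the original one on $B$.
\end{lem}

\begin{proof}
Let $\mu$ be the Beltrami coefficient of $g^j$ on $g^{-j}(B)$, for $j\ge0$, and let $\mu=0$ elsewhere. Then $\mu$ is well defined and invariant, and it vanishes on $B$. An orbit visits $g^{-r}(B)\setminus B$ at most $r$ times, so $\|\mu\|_\infty<1$. Apply the Measurable Riemann Mapping Theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
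\textbf{Step 1: Reduction to a rational map.}
Let $(J,\theta)$ realize $f$, and let $\theta'$ be the lift of $\theta$ under $f^m$ given by (F1). Then $((f^m)^*J,\theta')$ also realizes $f$, and $\theta'\simeq\id$ rel $P\cup\overline{N'}$. Replacing $f$ by $f\theta'^{-1}$ preserves the tubes, the subpieces, the homotopy classes in $\mathcal L$ and the matrix $W$. It replaces $H$ by $H\xi^{-1}$, where $\xi=\theta'$ on each $E_S$ and $\xi=\id$ on the holes, so that $\xi\simeq\id$ rel $\wh P$.

We may therefore assume that $f$ is rational. All tubes then have analytic boundaries, being unbranched preimages of round annuli.

\textbf{Step 2: The eigenvalue.}
We apply the Gr\"otzsch inequality to the preimages of the rings, as in the construction of Shishikura's trees \cite{S2}. For $j\ge1$ and $\gamma\in\Gamma$, let $b_j(\gamma)$ be the sum of the moduli of the components of $f^{-j}(V_0)$ whose core has level $j$ and is homotopic to $\gamma$. A degree $d$ preimage of an annulus has $1/d$ times its modulus. So (F1) and Lemma \ref{gamma} give $b_{j+1}=Wb_j$.

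For fixed $\gamma$, all these annuli lift to disjoint essential annuli in the annular cover of $\CC\setminus P$ associated with $\gamma$. This cover has finite modulus since $\gamma$ is essential. Hence $v=\sum_{j\ge1}b_j$ converges. Every entry of $v$ is positive, since $\Gamma\subset\mathcal L\setminus\Gamma_0$. As $W^iv=\sum_{j>i}b_j\to0$, we get $W^i\to0$. That is, $\lambda(\Gamma,f)<1$.

\textbf{Step 3: The caps.}
The map $H$ is holomorphic on its rotation disks and in the interior of each $E_S$. Let $U_\beta$ be a hole other than a rotation cap, and put $d=\deg(f|_\beta)$. Let $D\Subset U_\beta$ be the free cap in $U_\beta$ if there is one. Otherwise let $D\Subset U_\beta$ be any disk with analytic boundary around the center.

We choose the extension $H|_{U_\beta}$ as follows. On $D$ it is $z\mapsto z^d/2$, in Riemann coordinates of $D$ and $D_{f(\beta)}$ that vanish at the centers. On the annulus $U_\beta\setminus D$ it is a quasi-regular covering, given by (F5).

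Let $B$ be the union of all caps and rotation disks. Then $H$ is holomorphic on $B$, and it maps $B$ and every hole into $B$. Lemma \ref{surgery}, with $r=1$, gives a realization of $H$.
\end{proof}

\section{Realization part II: gluing holomorphic models}\label{suf}

\begin{thm}\label{T3}
If $\lambda(\Gamma,f)<1$ and $(H,\wh P)$ is realizable, then $(f,P)$ is realizable.
\end{thm}

We assume these hypotheses throughout the section.

\subsection{The algebraic condition $\lambda(\Gamma,f)<1$}

Let $e\subset S$ be a side of $\gamma\in\Gamma$. The boundary curves of $K'$ in $S$ that are homotopic to $e$ are nested around $D_e$. The outermost one bounds the hole of $E_S$ containing $D_e$. Crossing them in order, we pass alternately from $K'$ to $N'$ and back, and we end in $N'_\gamma$. So they form a \emph{chain}
$$\beta_0,\beta_1,\dots,\beta_{2k},\qquad k=k(e)\ge0,$$
with $\beta_0\subset\partial E_S$ and $\beta_{2k}\subset\partial N'_\gamma$. For $1\le j\le k$, the curves $\beta_{2j-2},\beta_{2j-1}$ bound a tube, and the curves $\beta_{2j-1},\beta_{2j}$ belong to one subpiece $E_j$. We call the $E_j$ the \emph{links} of the chain.

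Each remaining boundary curve of a link bounds a disk in $S\setminus P$. These disks, and the holes of $E_S$ that contain no cap, are called \emph{small holes}. Thus $\wh S$ is made up of $E_S$, the links, the caps, the small holes, and the annuli between $\beta_{2j-2}$ and $\beta_{2j-1}$ or between $\beta_{2k}$ and $e$.

For a function $u$ on the free sides, extended by zero to the rotation sides, define
$$(Mu)(e)=\sum_{i=0}^{2k}\frac{u(f(\beta_i))}{\deg(f|_{\beta_i})}.$$

\begin{lem}\label{weights}
There is a positive function $w$ on the free sides with $w=Mw+\mathbf 1$.
\end{lem}

\begin{proof}
For $\gamma\in\Gamma$, let $(\pi u)(\gamma)$ be the sum of $u$ over the two sides of $\gamma$. The chains of these two sides together consist of both boundary curves of every tube $N'_\alpha$ with $\alpha\sim\gamma$. The two boundary curves of $N'_\alpha$ cover the two sides of $f(\alpha)$, each with degree $\deg(f|_\alpha)$. Hence
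$$\pi M=W\pi.$$
So $\pi M^j\mathbf 1=W^j\pi\mathbf 1$ tends to zero exponentially. Since $M^j\mathbf 1\ge0$, the series $w=\sum_{j\ge0}M^j\mathbf 1$ converges.
\end{proof}

We put $w=0$ on the rotation sides. For a boundary curve $\beta$ of $K'$, we write $a(\beta)=w(f(\beta))/\deg(f|_\beta)$. For the chain of a free side $e$, the lemma reads
\begin{equation}\label{margin}
w(e)=a(\beta_0)+\dots+a(\beta_{2k})+1.
\end{equation}

\subsection{Holomorphic models}

\begin{lem}\label{embed}
There are a complex structure $J'$ on $\CC$, standard on $R_f$, and a homeomorphism $\Theta\simeq\id$ rel $P\cup N$, such that $\Theta$ is conformal from $f^*J'$ to $J'$ in the interior of $K'$. Moreover, $\partial K$ and $\Theta(\partial K')$ consist of $J'$-analytic curves.
\end{lem}

\begin{proof}
Let $(J,\theta)$ be a realization of $H$.

\textbf{Step 1: Shrinking the caps.}
At the center of each free cap $D_e$, choose any $J$-holomorphic chart $\zeta_e$ onto the unit disk, vanishing at the center. We take the domains disjoint and without other marked points. For rotation sides we keep the coordinate $\zeta_e$ already chosen. For $t>0$ and every side $e$, put
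$$D_e^t=\{|\zeta_e|<\exp(-tw(e))\}.$$
For a rotation side this is $D_e$ itself. Choose a homeomorphism $\iota\simeq\id$ rel $\wh P$ of $\wh K$, depending on $t$, with $\iota(D_e)=D_e^t$ for all $e$.

Let $J'$ be $\iota^*J$ on $K$ and the standard structure on $R_f$; the two agree on the overlap. Extend $J'$ over each $N_\gamma$, $\gamma\in\Gamma$, by welding in a round annulus along the parametrizations $\zeta_e\circ\iota$ of its sides. All sides are then analytic.

\textbf{Step 2: Models independent of $t$.}
Let $E$ be some $E_S$ or a link. We fix a conformal isomorphism $\psi_E$ defined on $(\wh E,F_E^*J)$.
\begin{itemize}
\item For $E=E_S$, it is $\theta|_{\wh S}$, with values in $(\wh S,J)$.
\item For a link $E_j$, it is a uniformization onto $\CC$ that sends the centers of $U_{\beta_{2j-1}}$ and $U_{\beta_{2j}}$ to $\infty$ and $0$ respectively.
\end{itemize}
The map $G_E=F_E\psi_E^{-1}$ is holomorphic and does not depend on $t$.

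By (F1), $\iota$ lifts under $F_E$ to a homeomorphism $\iota_E\simeq\id$ rel $F_E^{-1}(\wh P)$. Put $\phi_E=\psi_E\iota_E$, so that
$$G_E\phi_E=\iota F_E.$$
Hence $\phi_E$ is conformal in the interior of $E$ for the structure $f^*J'$. It maps $U_\beta$ onto a component of $G_E^{-1}(D^t_{f(\beta)})$, which has analytic boundary. Since $\iota_E$ fixes the center of $U_\beta$, the $\phi_E$-image of this center does not depend on $t$.

Let $z$ be a fixed local coordinate vanishing at that image. There $G_E$ has local degree $d=\deg(f|_\beta)$, so $|\zeta_{f(\beta)}\circ G_E|\le C_1|z|^d$ for small $|z|$. Thus for a constant $C>0$ independent of $t$, the map $G_E$ sends the disk $\{|z|<\exp(-ta(\beta)-C)\}$ into $D^t_{f(\beta)}$. As this disk is connected,
\begin{equation}\label{disk}
\phi_E(U_\beta)\supset\{|z|<\exp(-ta(\beta)-C)\}.
\end{equation}
We use \eqref{disk} for the curves of all chains, with one constant $C$. In the chain of $e$ we take $z=\zeta_e$ for $\beta_0$, and the standard coordinates at $\infty$ and $0$ for $\beta_{2j-1}$ and $\beta_{2j}$.

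\textbf{Step 3: Placing the links.}
Fix a free side $e\subset S$. By \eqref{disk}, the round annulus
$$Y_e=\{-tw(e)<\log|\zeta_e|<-ta(\beta_0)-C\}$$
lies in $\phi_{E_S}(U_{\beta_0})$ and surrounds $D_e^t$. Again by \eqref{disk}, the closed annulus bounded by $\phi_{E_j}(\beta_{2j-1})$ and $\phi_{E_j}(\beta_{2j})$ lies in
$$Y_j=\{-ta(\beta_{2j})-C\le\log|z|\le ta(\beta_{2j-1})+C\}.$$
By \eqref{margin}, the logarithmic width of $Y_e$ minus the sum of those of $Y_1,\dots,Y_k$ equals
$$t-(2k+1)C.$$
Fix $t$ so that this number is positive for every $e$. Then there are constants $c_j>0$ such that the maps $z\mapsto\zeta_e^{-1}(c_jz)$ place $Y_1,\dots,Y_k$ disjointly in $Y_e$, in this order from the outside inwards.

We define a homeomorphism $\Phi$ of $\wh S$. First set
$$\Phi=\begin{cases}
\phi_{E_S}&\text{on }E_S,\\
\zeta_e^{-1}\circ(c_j\phi_{E_j})&\text{on the link $E_j$ in the chain of }e,\\
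\iota&\text{on the closed caps.}
\end{cases}$$
The curves $\beta_0,\dots,\beta_{2k},e$ keep their order and orientation, so $\Phi$ extends over the annuli between $\beta_{2j-2}$ and $\beta_{2j-1}$, and between $\beta_{2k}$ and $e$.

It remains to map each small hole $U$ onto the vacant Jordan domain bounded by $\Phi(\partial U)$. If $U$ contains a marked point, then so does this domain, because $\phi_{E_S}$ fixes $\wh P\cap\wh S$. The hole $U$ consists of a tube along $\partial U$ and an inner closed disk, which contains $U\cap K'$ and $U\cap P$. Take a conformal isomorphism from $(U,f^*J')$ onto the vacant domain with the structure $J$, fixing the marked point if there is one. Let $\Phi$ be this map on the inner disk, and extend it homeomorphically over the tube.

Now $\Theta_S=\iota^{-1}\Phi$ is the identity on the caps. It is conformal from $f^*J'$ to $J'$ in the interior of $K'\cap S$, and it sends the boundary curves of $K'\cap S$ to analytic curves.

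\textbf{Step 4: The isotopy class.}
The maps $\Phi$ and $\phi_{E_S}$ agree on $E_S$ and on $\wh P\cap\wh S$. So they differ only in holes with at most one marked point. By (F2), $\Theta_S$ is isotopic rel $\wh P$ to $\iota^{-1}\theta\iota_{E_S}$, and hence to the identity.

Apply (F4) to $S$ with the rotation domains removed. It shows that $\Theta_S$ is isotopic, rel $\wh P$ and the caps, to a product of powers of Dehn twists about the free sides. We cancel these by precomposing with twists supported between $\beta_{2k}$ and $e$. This does not alter $\Theta_S$ on $K'$. Finally, let $\Theta=\Theta_S$ on each piece $S$ and $\Theta=\id$ on $N$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Take $J'$ and $\Theta$ from Lemma \ref{embed}. Since $\Theta=\id$ on $N$, \eqref{nest} gives
\begin{equation}\label{trap}
N_\gamma\subset\Theta(N'_\gamma),\qquad\gamma\in\Sigma.
\end{equation}
By Schwarz reflection, $\Theta$ is an analytic diffeomorphism on $\partial K'$. Using (F5), we isotope $\Theta$ inside each tube $N'_\alpha$, $\alpha\notin\Gamma_0$, so that it becomes quasi-conformal from $f^*J'$ to $J'$. These tubes avoid $P$, and their images do not change. So we still have \eqref{trap} and $\Theta\simeq\id$ rel $P$.

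The map $g=f\Theta^{-1}$ is quasi-regular on $(\CC,J')$. It equals $f$ on $R_f$, and $\overline\partial g=0$ almost everywhere outside $\Theta(N')=g^{-1}(N)$. By \eqref{trap},
$$g(N_\gamma)\subset f(N'_\gamma)=N_{f(\gamma)}.$$
Hence $g^m(N)\subset R_f$. Lemma \ref{surgery}, with $B=R_f$ and $r=m+1$, gives a complex structure $J''$, standard on $R_f$, for which $g$ is holomorphic. Then $(J'',\Theta)$ realizes $(f,P)$. This proves Theorem \ref{T3}, and completes the proof of Theorem \ref{main}. \qed

\section{A corollary}\label{corsec}

Let $n_{RD}(f)$ and $n_{RA}(f)$ count the cycles of rotation disks and of rotation annuli.

\begin{cor}[{\cite[Theorem 2.10]{W}}]
Let $(f,P)$ be an unobstructed Herman map. The Siegel maps among the $(h_\nu,P_\nu)$ are unobstructed, and there are at most $n_{RD}(f)+2n_{RA}(f)$ of them. The map $(f,P)$ is realizable if and only if all of them are.
\end{cor}

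\begin{proof}
The system $H$ has $n_{RD}(f)+2n_{RA}(f)$ cycles of rotation disks, which gives the bound. By Theorem \ref{main}, $\lambda(\Gamma,f)<1$ and every $h_\nu$ is unobstructed. By Lemma \ref{degree}, each Thurston map among them has a periodic critical point, so its orbifold does not have signature $(2,2,2,2)$. Thurston's theorem \cite{DH}, in the marked form of \cite{BCT}, says that an unobstructed Thurston map with such an orbifold is realizable. The realization part of Theorem \ref{main} now gives the result.
\end{proof}

\begin{thebibliography}{McM}

\bibitem[BF]{BF} B. Branner and N. Fagella, \emph{Quasiconformal surgery in holomorphic dynamics}, Cambridge University Press, 2014.

\bibitem[BCT]{BCT} X. Buff, G. Cui and L. Tan, Teichm\"uller spaces and holomorphic dynamics, in \emph{Handbook of Teichm\"uller theory}, Vol. IV, European Mathematical Society, 2014.

\bibitem[CT]{CT} G. Cui and L. Tan, A characterization of hyperbolic rational maps, \emph{Invent. Math.} 183 (2011), 451--516.

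\bibitem[DH]{DH} A. Douady and J. H. Hubbard, A proof of Thurston's topological characterization of rational functions, \emph{Acta Math.} 171 (1993), 263--297.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[L]{L} Y. Luo, On hyperbolic rational maps with finitely connected Fatou sets, arXiv:2004.02797.

\bibitem[McM]{McM} C. McMullen, \emph{Complex dynamics and renormalization}, Ann. of Math. Studies 135, Princeton University Press, 1994.

\bibitem[P]{P} K. Pilgrim, \emph{Combinations of complex dynamical systems}, Lecture Notes in Math. 1827, Springer, 2003.

\bibitem[S1]{S1} M. Shishikura, On the quasiconformal surgery of rational functions, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 1--29.

\bibitem[S2]{S2} M. Shishikura, Trees associated with the configuration of Herman rings, \emph{Ergodic Theory Dynam. Systems} 9 (1989), 543--560.

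\bibitem[W]{W} X. Wang, A decomposition theorem for Herman maps, \emph{Adv. Math.} 267 (2014), 307--359. Section and theorem numbers refer to arXiv:1203.5563.

\bibitem[Z]{Z} G. Zhang, Dynamics of Siegel rational maps with prescribed combinatorics, arXiv:0811.3043.

\bibitem[ZJ]{ZJ} G. Zhang and Y. Jiang, Combinatorial characterization of sub-hyperbolic rational maps, \emph{Adv. Math.} 221 (2009), 1990--2018.

\end{thebibliography}

\end{document}
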